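# Closed curves without extactic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-contractible simple closed curve in the real projective plane has at least three inflection points (Möbius), and an oval has at least six sextactic points (Mukhopadhyaya). We solve the corresponding problem for osculating algebraic curves of every degree $n\ge3$. The least number of hyperosculation points is zero, except that parity forces one on non-contractible curves when $n\equiv1\pmod 4$. A single smooth curve attains these minima in all degrees at once. This follows from an approximation theorem whose order of differentiability we show to be sharp.

## 1. Introduction

A *closed curve* is a $C^\infty$ immersion $\gamma:\mathbb R/\mathbb Z\to\mathbb{RP}^2$. An *oval* is a simple closed curve without inflection points. Let $V$ be the space of real ternary forms of degree $n$, and put
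$$N=N_n=\dim V=(n+1)(n+2)/2 .$$
At each point, some nonzero $F\in V$ vanishes along $\gamma$ to order at least $N-1$. The point is *$n$-extactic* if some nonzero $F\in V$ vanishes to order at least $N$. The 1-extactic points are the inflection points. The 2-extactic points are the inflection points and the sextactic points.

Lift $\gamma$ to $\hat\gamma:\mathbb R\to S^2$. The $n$-extactic points are the zeros of the Wronskian $W_n$ of a basis of $V$ along $\hat\gamma$. Since $\hat\gamma(t+1)=\pm\hat\gamma(t)$, we have $W_n(t+1)=(\pm1)^{nN}W_n(t)$. So $\gamma$ has at least $\epsilon_n(\gamma)$ such points, where
$$\epsilon_n(\gamma)=\begin{cases}1&\text{if $\gamma$ is non-contractible and } n\equiv1 \pmod 4,\\ 0&\text{otherwise.}\end{cases}$$

### Known results

A non-contractible simple closed curve has at least three inflection points (Möbius [Mö]) and at least three sextactic points (Thorbergsson and Umehara [TU]). An oval has at least six sextactic points (Mukhopadhyaya [Mu]). The paper [TU] gives sharp bounds in degree two for all simple closed curves. Angenent [An] approaches theorems of this type by curve shortening.

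Arnold [Ar] took up the problem in higher degree. He proved that an oval sufficiently close to an oval of a cubic has at least ten 3-extactic points. The survey [GTT, §6] records this result, and notes that the bound fails for arbitrary curves. Barner's method [Ba] gives extactic points of higher degree, but only under very strong conditions on the curve; see [TU, Appendix C]. I know of no earlier determination of the minimum for any $n\ge3$.

### New results

**Theorem 1.**

(a) There is a $C^\infty$ oval with exactly six sextactic points and no $n$-extactic point for any $n\ge3$.

(b) There is a non-contractible simple closed curve with exactly three inflection points, exactly three sextactic points, and exactly $\epsilon_n$ $n$-extactic points for every $n\ge3$.

(c) Every closed curve is a $C^2$-limit of closed curves that have exactly $\epsilon_n$ $n$-extactic points for all $n\geq 3$ simultaneously. If it has no inflection points, it is a $C^4$-limit of such curves.

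Thus the theorems of Möbius, Mukhopadhyaya and Thorbergsson–Umehara have no analogue in any higher degree. Approximating (a) by trigonometric polynomials gives, for each $m$, a rational oval with no real $n$-extactic points for $3\le n\le m$.

**Theorem 2.** Let $n\ge3$, let $\gamma$ be a closed curve, and let $X\subset\mathbb R/\mathbb Z$ be a finite set with $|X|\equiv\epsilon_n(\gamma)\pmod 2$. Then $\gamma$ is a limit of closed curves for which $W_n$ has simple zeros on $X$ and no other zeros. The limit is in $C^{N-6}$, except that it is in $C^2$ if $n=3$ and $\gamma$ has inflection points.

**Theorem 3.** For every $n\ge3$ there are ovals that are not $C^{N-5}$-limits of curves without $n$-extactic points.

The Wronskian is affine in the highest derivative of the curve. Hence the relation $W_n>0$ is not ample, and Gromov's convex integration theorem [Gr] does not apply. We borrow its use of rapid oscillations, and exploit the quadratic and cubic terms of $W_n$, which are Hankel determinants (§§2–3). This works wherever a certain determinant $D_3$ is nonzero. In §§4–6 we describe the zeros of $D_3$ and show how to cross them. Sections 7 and 8 finish the proofs.

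## 2. Four determinants

From now on $n\ge3$ and $\nu=N-5\ge5$. In an affine chart, $V$ is the space of polynomials $F(x,y)$ of degree at most $n$. At a point of a graph $y=f(x)$, write
$$f(x+u)=\sum c_iu^i,\qquad F(x+u,f(x+u))=\sum a_i(F)u^i,\qquad F_y(x+u,f(x+u))=\sum b_j(F)u^j .$$
The $a_i$ and $b_j$ are linear forms on $V$. Along the curve, $a_i'=(i+1)a_{i+1}$ and $b_j'=(j+1)b_{j+1}$. Fix a basis of $V$ and put
$$D_r=\det(a_0,\dots,a_{N-r-1},b_0,\dots,b_{r-1})\quad(0\le r\le3),\qquad W=D_0 .$$
Up to a nonvanishing factor, $W$ is $W_n$. Translations and shears act on $V$ with determinant one, so each $D_r$ is a polynomial in $c_2,c_3,\dots$. Reversing the orientation of $V$ changes the signs of all the $D_r$.

**Invariance.** A change of chart acts triangularly on the $a_i$, with diagonal entries of the form $\kappa\lambda^i$. Modulo $a_0,\dots,a_r$, it acts triangularly on $b_0,\dots,b_{r-1}$, with diagonal entries $\kappa\mu\lambda^j$. So it multiplies $D_r$ by $\kappa^N\mu^r\lambda^{\binom N2-r(N-r)}$. The zeros of each $D_r$, and the signs of $WD_2$ and $D_1D_3$, are therefore intrinsic.

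**Variation of the jet.** Add $\sum_{i\ge0}h_iu^{\nu+i}$ to the Taylor series of $f$, and mark the new values with a tilde. Since $2\nu\ge N$, we have
$$\tilde a_{\nu+i}=a_{\nu+i}+\sum_{j\le i}h_{i-j}b_j\qquad(0\le i\le4),$$
while $a_0,\dots,a_{\nu-1}$ and $b_0,\dots,b_4$ are unchanged. It follows that
$$\tilde D_3=D_3,\qquad \tilde D_2=D_2+h_0D_3,\qquad\text{and}\quad \tilde D_1=D_1-h_2D_2\ \text{ if }h_0=h_1=0. \tag{1}$$

Give $h_i$ weight $i$, and put
$$T_2=h_3^2-h_2h_4,\qquad T_3=-\det(h_{i+j})_{0\le i,j\le2}.$$
A term of degree $l$ in $\tilde W$ replaces $l$ of the last five rows by distinct forms $b_j$. Its weight is at most $l(5-l)$, with equality only when the last $l$ rows are replaced by $b_0,\dots,b_{l-1}$ in some order. Hence
$$\tilde W=W+D_1h_4+D_2T_2+D_3T_3+R_1+R_2. \tag{2}$$
Here $R_1$ is linear in $h_0,\dots,h_3$, and every monomial of $R_2$ has degree at least 2 and weight at most 5. When $h_0=h_1=0$, only three rows change, and
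$$\tilde W=W+D_1h_4+D_2T_2+(\text{a linear combination of }h_2,\ h_2^2,\ h_2^3,\ h_3,\ h_2h_3). \tag{3}$$

We use two elementary devices.

**(J)** At one point, finitely many derivatives of order at least $\ell$ can be prescribed by a $C^{\ell-1}$-small perturbation with small support, keeping the lower derivatives at that point. To do so, multiply the required polynomial by a cutoff with shrinking support.

**(I)** Let functions $\psi_\delta$ be supported in a fixed compact part of an open interval, and suppose $\int_{-\infty}^x\psi_\delta\to0$ uniformly as $\delta\to0$. Then there are $g_\delta$, compactly supported in that interval, with
$$g_\delta\to0\text{ in }C^{\ell-1},\qquad g_\delta^{(\ell)}-\psi_\delta\to0\text{ in }C^\infty .$$
Indeed, the first $\ell$ moments of $\psi_\delta$ tend to zero. Cancel them by a combination of $\ell$ fixed bump functions, and integrate $\ell$ times.

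We call replacing $f$ by $f+g_\delta$ *adding $\psi_\delta$ to $f^{(\ell)}$*. For $\ell\geq\nu$, formulas (1)–(3) then hold with $h_i=\psi_\delta^{(\nu+i-\ell)}/(\nu+i)!$, read as zero if $\nu+i<\ell$. The coefficients in these formulas converge uniformly to those of $f$.

## 3. Making the Wronskian positive

**Lemma 4.** Suppose $D_2>0$ on $[a,b]$, and $W>0$ at $a$ and $b$. Then an arbitrarily $C^{N-4}$-small perturbation supported in $(a,b)$ makes $W>0$ on $[a,b]$.

*Proof.* Choose $a<x_1<x_2<b$ with $W>0$ on $[a,x_1]\cup[x_2,b]$. By (1), a $C^\infty$-small perturbation makes $D_1\ne0$ at $x_1$ and $x_2$. Shrinking $[a,b]$, we may assume $D_1\neq0$ on both end intervals.

For a large integer $j$, put $\delta=(x_2-x_1)/(j\pi)$ and $t=(x-x_1)/\delta$. Define the $C^3$ function
$$U(t)=\begin{cases}\operatorname{sech}t,&t\le0,\\ \cos t,&0\le t\le j\pi,\\ (-1)^j\operatorname{sech}(t-j\pi),&t\ge j\pi.\end{cases}$$
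Add $\psi=\pm AU(t)$ to $f^{(N-3)}$, where $A>0$. Cut it off near $a$ and $b$, where it tends to zero in $C^\infty$. Choose the sign and the parity of $j$ so that $\psi D_1>0$ on both end intervals. With $c=(N-2)/(N-1)$, formula (3) gives
$$\tilde W=W+o(1)+\delta^{-2}\Big[\frac{(D_2+o(1))A^2}{(N-2)!^2}(U'^2-cUU'')\pm\frac{(D_1+o(1))A}{(N-1)!}U''+O(\delta)(|U|+|U'|)\Big].$$

The expression $U'^2-cUU''$ is at least $c$ on the cosine part, and at least $(1-c)U^2$ on the tails. Fix $A$ so large that the first term in the bracket dominates the second for $-2\le t\le j\pi+2$. Then $\tilde W>0$ in that range for small $\delta$.

Outside that range, $U''/U\ge1/2$ and $|U'|\le|U|$. So the first two terms are positive and the second dominates the error. Also $W>0$ there, so again $\tilde W>0$. Finally, smooth the perturbation in the $C^{N-1}$ topology. ∎

For $n=1,2$ the determinant $D_2$ vanishes identically, so this mechanism is absent in the classical cases.

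Call a point **good** if $W>0$ there and
$$\text{either}\quad D_2>0,\qquad\text{or}\quad D_2<0\ \text{ and }\ D_1D_3>0 .$$

**Proposition 5.** Suppose $D_3\ne0$ on $[a,b]$, and $a$ and $b$ are good. Then an arbitrarily $C^{N-6}$-small perturbation supported in $(a,b)$ makes $W>0$ on $[a,b]$.

*Proof.* Let $\theta=\operatorname{sign}D_3$. By (1), $D_3$ depends only on the $(N-6)$-jet, so it stays nonzero throughout.

*Step 1. We arrange that $W>0$ on $[a,a']\cup[b',b]$ and $D_2>0$ at $a'$ and $b'$, for some $a<a'<b'<b$.*

We treat $a$. The end $b$ is symmetric, because $h_4$, $T_2$ and $T_3$ have even weight. Only the case $D_2(a)<0$, $\theta D_1(a)>0$ needs proof. The numbers
$$m_i=\frac{i!}{(\nu+i)!}=\frac1{(\nu-1)!}\int_0^1t^i(1-t)^{\nu-1}\,dt$$
form a positive definite matrix $(m_{i+j})_{0\le i,j\le2}$. So $\Delta=m_2m_4-m_3^2>0$. By the Schur complement formula, the determinant is $\lambda\Delta$ with $0<\lambda<m_0$. Choose $A$ with
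$$\lambda A<|D_2(a)/D_3(a)|<m_0A .$$

Fix $x_1>a$ close to $a$, and put $\tau=x_1-x$ and $\sigma=A\delta/\tau$. Add to $f^{(\nu)}$ a function equal to $\theta\sigma$ for $\tau\ge\delta$, cut off near $a$. Continue it with a uniform bound so that it vanishes for $\tau\le\delta/2$. Its $L^1$ norm tends to zero, so (I) applies.

Near $a$ the perturbation tends to zero in $C^\infty$. On the rest of $[a,x_1-\delta]$ we have $h_i=\theta m_i\sigma\tau^{-i}$ and $0<\sigma\le A$. So (2) gives
$$\tilde W=W+o(1)+\frac{\sigma}{\tau^4}\big(m_4|D_1|+O(\tau)+o(1)\big)+\frac{\sigma^2}{\tau^6}\big(\Delta(|D_2|-\lambda\sigma|D_3|)+O(\tau)+o(1)\big).$$
This is positive if first $x_1-a$ and then $\delta$ are small. At $a'=x_1-\delta$ we have $\tilde D_2=-|D_2|+m_0A|D_3|+o(1)>0$.

*Step 2. We arrange that $W>0$ or $D_2>0$ at every point.*

Call the function from Step 1 again $f$. Let $p$ be a smooth periodic function of mean zero with $p''=2$ on a neighbourhood of $\{p\le1/2\}$. To obtain one, extend $t^2-1/3$ periodically from $[-1,1]$, round the corners, and subtract the small mean.

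Let $0\le\chi\le1$ be a cutoff supported in $(a',b')$ and equal to 1 near $\{D_2\le0\}\cap[a',b']$. Add $\theta B\chi(x)p(x/\delta)$ to $f^{(\nu)}$. Then
$$\tilde D_2=D_2+B\chi|D_3|\,p/\nu!+o(1).$$
Fix $B$ so large that $\tilde D_2>0$ on $[a',b']$ wherever $p\ge1/2$. There is then $\chi_0>0$ such that also $\tilde D_2>0$ wherever $\chi\le\chi_0$.

At the remaining points of $[a',b']$, we have $p''=2$ and $p'''=p''''=0$. There (2) gives
$$\tilde W=\delta^{-6}\Big(|D_3|\big(2B\chi/(\nu+2)!\big)^3+o(1)\Big)>0 .$$

*Step 3.* The compact set $\{W\le0\}$ now lies in $\{D_2>0\}\cap(a,b)$. Cover it by finitely many disjoint closed intervals on which $D_2>0$ and at whose ends $W>0$. Apply Lemma 4 to each. ∎

## 4. The zeros of $D_3$

We need one more determinant:
$$E=\det(a_0,\dots,a_{N-5},a_{N-3},b_0,b_1,b_2)+\det(a_0,\dots,a_{N-4},b_0,b_1,b_3).$$

Suppose the graph lies on a smooth complex curve $Q=0$ of degree $n-1$. Take a basis $F_1,\dots,F_{N-3},Q,xQ,yQ$ of $V$. All the $a_i$ vanish on the last three vectors, so $D_3$ and both summands of $E$ are block triangular. Let $A\not\equiv0$ be the Wronskian of the $F_i$ along the curve. Let $B=Q_y^3f''$ be the Wronskian of $Q_y,xQ_y,yQ_y$. Then
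$$D_3=\text{const}\cdot AB,\qquad \frac E{D_3}=\frac{A'}{(N-3)A}+\frac{B'}{3B}, \tag{4}$$
with a nonzero constant. In particular, *$E/D_3$ has a pole at every zero of $D_3$ on such a curve*. Also $D_3\not\equiv0$ as a polynomial, and hence $D_2\not\equiv0$ by (1).

The *order* of a polynomial in the $c_i$ is the largest index that occurs in it. Let
$$\Theta=c_2^2c_5-3c_2c_3c_4+2c_3^3$$
be Monge's invariant. Where $c_2\ne0$, its zeros are the sextactic points.

The complex projective transformations fixing the origin and the $x$-axis form a connected group. This group preserves $\{D_r=0\}$, and hence each of its components. It is transitive on the 5-jets with $c_2\Theta\ne0$: move the osculating conic to $y=x^2$ and rescale. So an irreducible factor of $D_r$ of order at most 5 is $c_2$ or $\Theta$.

**Lemma 6.** Let $n\ge4$ and $r\in\{2,3\}$. Every irreducible complex factor $P$ of $D_r$ has order at least $N-2r-1$, except possibly for $c_2$ and $\Theta$ when $(n,r)=(4,3)$.

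The proof differentiates a family of curves with respect to its parameters, a device familiar from [EKL].

*Proof.* Let $k$ be the order of $P$, so that $k=2$ or $k\ge5$. Let $K$ be the fraction field of $\mathbb C[c_0,c_1,\dots]/(P)$. Put $f=\sum c_ix^i$ and $z=y-f$, and regard $V_K=V\otimes K$ as a subspace of $K[[x]][z]$. Write $\operatorname{ord}G$ for the order in $x$ of $G|_{z=0}$. Since $D_r=0$ in $K$, there is a nonzero $F\in V_K$ with
$$\mu:=\operatorname{ord}F\ge N-r,\qquad \rho:=\operatorname{ord}\partial_zF\ge r .$$

Write $P_m=\partial P/\partial c_m$. For $m\ne k$, the operator $\partial/\partial c_m-(P_m/P_k)\,\partial/\partial c_k$ is a derivation of $K$. Let $\xi_m$ denote its action on the coefficients of the monomials $x^iy^j$, and $\eta_m$ its action on the coefficients of the monomials $x^iz^j$. Then $\xi_m$ preserves $V_K$, and
$$\xi_m=\eta_m-\big(x^m-(P_m/P_k)x^k\big)\partial_z,\qquad\text{where }P_m=0\text{ for }m>k. \tag{5}$$

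*First count.* For irrational $s>0$, give $x^iz^j$ the weight $i+sj$. The *initial monomial* of an element is its monomial of least weight. Let $\Lambda_s$ be the set of exponents of the initial monomials of elements of $V_K$. It has $N$ elements.

If $(i,j)\in\Lambda_s$, $j\ge1$ and $0\le m<\min(s,k)$, then (5) shows that $(i+m,j-1)\in\Lambda_s$.

The derivative in $x$ at fixed $y$ preserves $V_K$. In the coordinates $(x,z)$ it is $\partial_x-f'\partial_z$. Subtracting $\sum_{m\ne k}(m+1)c_{m+1}\xi_m$ gives an operator $\partial_x-\alpha x^k\partial_z-\eta$ on $V_K$, where $\alpha\in K$ and $\eta$ acts only on coefficients. So if $s<k+1$, $(i,j)\in\Lambda_s$ and $i\ge1$, then $(i-1,j)\in\Lambda_s$.

Thus, for $s<k+1$ and an integer $0\le m<\min(s,k)$, each $(i,j)\in\Lambda_s$ generates a *trapezoid*
$$\{(i',j-l):0\le l\le j,\ 0\le i'\le i+lm\}\subset\Lambda_s,\quad\text{of size }(j+1)(i+1+jm/2). \tag{6}$$
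All its other elements have smaller weight than $(i,j)$.

*Second count.* Let $v$ be the least value of $i+(k+1)j$ on the monomials of $F$. Suppose a subspace $U\subset V_K$ contains $F$ and is stable under all $\xi_m$ with $m>k$. We claim that
$$\dim U\ge\mu-v+1. \tag{7}$$
In particular, taking $U=V_K$ shows that $\mu$ is finite.

To prove the claim, suppose $I<\mu$ is not the order of any element of $U$. Let $U'=\{G\in U:\operatorname{ord}G>I\}$. For $G\in U'$ we have $\operatorname{ord}\partial_zG\ge I-k$, since otherwise $\xi_mG$ has order $I$ for $m=I-\operatorname{ord}\partial_zG$. So $\xi_{k+1}$ preserves $U'$.

The operator $\eta_{k+1}$ commutes with $\xi_{k+1}$ and does not lower orders. Therefore
$$(x^{k+1}\partial_z)^lF=(\eta_{k+1}-\xi_{k+1})^lF$$
has order greater than $I$ for every $l$. This says that $v>I$. So all integers from $v$ to $\mu$ are orders of elements of $U$, which proves (7).

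Put $y_1=y-c_0-c_1x$. We distinguish three cases.

*Case 1: $k=2$.* Here $y_1=z+O(x^3)$ and $r+3\le v\le3n$. Apply (7) to the span of the basis elements $x^iy_1^j$ of $V_K$ with $i+3j\ge v$. It follows that at most $v+r-1$ basis elements have $i+3j<v$.

But $i+3j$ takes every value from $0$ to $3n-2$. It takes the values 3 and 4 twice, and the value 5 twice if $n\ge5$. Suppose $(n,r)\ne(4,3)$. If $v<3n$, we get at least $v+r$ such basis elements. If $v=3n$, there are $N-1\ge3n+r$ of them. Both are contradictions.

*Case 2: $k\ge5$, and $i+kj\ge\mu$ for all monomials of $F$.* Let $s_0\le k$ be the maximum of $(\mu-i)/j$ over the monomials with $j\ge1$. It exists and is positive, because $\mu>n$ and the leading coefficient of $F$ in $z$ is a polynomial of degree at most $n$.

For $s$ just below $s_0$, the initial exponent $(i,j)$ of $F$ satisfies $1\le j\le n$ and $i+s_0j=\mu$. Taking $m=\lceil s_0\rceil-1$ in (6) gives
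$$N\ge(j+1)(\mu+i+2-j)/2 .$$
If $j=1$, then $i=\rho$, and the right side is $\mu+\rho+1>N$. If $2\le j\le n$, the right side is at least $(j+1)(N-1-j)/2$. This is concave in $j$. It exceeds $N$ at $j=2$ because $N>9$, and at $j=n$ because $N>2n+3$. So this case is impossible.

*Case 3: $k\ge5$, and Case 2 fails.* For $s$ just above $k$, the initial exponent $(i,j)$ of $F$ has $j\ge1$. Let $U$ consist of the elements of $V_K$ all of whose monomials have weight at least $i+sj$. Bound its codimension by (6) with $m=k-1$. Bound its dimension by (7), using $v\le i+(k+1)j$. Adding the two bounds gives
$$r\ \ge\ N-\mu\ \ge\ ij+(j-1)\big((k-1)j/2-1\big).$$
There are only two possibilities: $j=1$ and $i=\rho=r$, or $(i,j,k,r)=(0,2,5,3)$. In both, all our inequalities are equalities. In particular, the trapezoid contains every element of $\Lambda_s$ of weight less than $i+sj$.

In the second possibility this implies $(9,0)\notin\Lambda_s$. Since $xy_1^4$ has initial monomial $x^9$, we get $n=4$. This is the allowed exception $P=\Theta$.

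In the first possibility it implies $(r+k,0)\notin\Lambda_s$, and we have $\dim U=N-2r-k$. If $k<N-2r-1$, then $\dim U\ge2$. So $\Lambda_s$ contains some $(i',j')$ of weight greater than $r+s$. Whether $j'=0$, $j'=1$ or $j'\ge2$, we have $i'+(k-1)j'\ge r+k$. The trapezoid of $(i',j')$ then contains $(r+k,0)$, a contradiction. ∎

**Proposition 7.** Let $n\ge4$. On a generic compact graph, $D_3$ has finitely many zeros. At each of them $D_2\ne0$, and one of the following holds.

* (α) $D_3'\ne0$ and $E\ne0$.
* (β) $n=4$, $c_2$ has a simple zero, and $D_3=c_2^2R$ for a polynomial $R$ that is nonzero there.

The number and types of these zeros are stable under $C^{N-6}$-small perturbations.

*Proof.* Vary $f$ by $O(u^{N-7})$ and compute as in §2, using $2(N-7)>N-4$. This shows that $D_3$ has order at most $N-7$ and degree at most one in $c_{N-7}$. Similarly, $E$ has order at most $N-6$. By Lemma 6, $D_3$ is coprime to $D_2$.

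If $n\ge5$, Lemma 6 also shows that $R:=D_3$ is irreducible. It does not divide $E$, by (4) at an inflection point of a smooth curve of degree $n-1$.

If $n=4$, then $D_3=c_2^e\Theta^{e'}P$ with $P$ irreducible or constant. Every monomial of $D_3$ has degree $20-3=17$ and index sum $66+3-20=49$. Hence $e\ge3\cdot17-49=2$.

Now apply (4) to a smooth cubic, with the origin of the group law at an inflection point. The Wronskian $A$ of the complete linear system of degree 12 vanishes exactly at the 12-torsion points, and simply. The factor $B$ vanishes exactly at the inflection points, and simply. The zeros of $c_2\Theta$ are the 6-torsion points [TU, Example C.2]. We read off three facts.

* At an inflection point $D_3$ has a double zero, so $e=2$.
* At a sextactic point $D_3$ has a simple zero and $E\ne0$. So $e'\le1$ and $\Theta\nmid E$.
* At a point of order 12 we have $P=0$ and $E\ne0$. So $P\nmid E$.

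Put $R=D_3/c_2^2$ in this case.

In both cases $R$ is squarefree and coprime to $c_2D_2E$. It is also coprime to its derivative $R'$ along the curve. Indeed, for an irreducible $P$ of order $k$, the coefficient of $c_{k+1}$ in $P'$ is $(k+1)P_k$, which $P$ does not divide.

So the sets $\{R=c_2D_2ER'=0\}$ and $\{c_2=c_3D_2=0\}$ have codimension at least two in the jet space. By Thom's transversality theorem, generic curves avoid them. Stability follows because $R$, $R'$ and $E$ have order at most $N-6$, and because, by (1), $D_2$ depends only on the $(N-6)$-jet where $D_3=0$. ∎

## 5. Crossing a zero of $D_3$

**Lemma 8.** At a zero $x_0$ of $D_3$ as in Proposition 7, the coefficients $c_\nu,\dots,c_{N-1}$ can be changed so that $W(x_0)>0$ and all nearby points $x\ne x_0$ are good.

*Proof.* Such changes do not affect $D_2(x_0)$ or $D_3'(x_0)$. By (1) and (3), we can use $h_2$ to give $D_1$ either sign, and then use $h_4$ to make $W>0$. This settles the case $D_2>0$. It also settles case (β), where $D_3$ does not change sign.

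There remains case (α) with $D_2<0$. It suffices to achieve $\tilde W>0$ and $\tilde D_1=0$, with $\tilde D_1'$ of prescribed sign.

Since $D_2\ne0$, the forms $a_\nu,a_{\nu+1},a_{\nu+2},b_0,b_1$ are coordinates on the space $U=\{a_0=\dots=a_{\nu-1}=0\}$. Let $p$ be the coefficient of $a_{\nu+1}$ in $b_2|_U$, and $q$ the coefficient of $a_{\nu+2}$ in $b_3|_U$. Since $D_3=0$, the form $b_2|_U$ does not involve $a_{\nu+2}$. The definition of $E$ gives $E=(q-p)D_2$. So $p\ne q$.

Define $F_0,F_1\in U$ by $\tilde a_\nu=\tilde a_{\nu+1}=\tilde a_{\nu+2}=0$, with $(b_0,b_1)=(1,0)$ and $(0,1)$ respectively. Given $h_0$ and $h_1$, choose $h_2$ so that $\tilde a_{N-2}(F_1)=0$. Put $\alpha=\tilde a_{N-2}(F_0)$ and $\beta=\tilde a_{N-1}(F_1)$. Expanding the determinants gives
$$\tilde D_1=0,\qquad \tilde W=D_2\alpha\beta,\qquad \tilde D_1'=D_2\big(\alpha-(N-1)\beta\big).$$
Changing $h_3$ adds the same number to $\alpha$ and $\beta$, so we can make $\alpha=-\beta$. It therefore suffices to show that $\alpha-\beta$ takes both signs.

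Take $h_0=s$, $h_1=\omega s^2$ and $h_3=0$, with $\omega$ fixed and $s\to\infty$. Solving the defining equations in turn gives the following values, up to lower powers of $s$.

| | $a_\nu$ | $a_{\nu+1}$ | $b_2$ | $a_{\nu+2}$ | $b_3$ |
|---|---|---|---|---|---|
| $F_1$ | $0$ | $-s$ | $-ps$ | $(p-\omega)s^2$ | $q(p-\omega)s^2$ |
| $F_0$ | $-s$ | $-\omega s^2$ | $-p\omega s^2$ | $q(p-\omega)s^3$ | $q^2(p-\omega)s^3$ |

The first row gives $h_2=(\omega(p+q)-pq)s^3+O(s^2)$, which is used in the second. Every fixed linear form is $O(s^2)$ on $F_1$ and $O(s^3)$ on $F_0$. Therefore
$$\begin{aligned}
\alpha&=(h_0b_3+h_1b_2)(F_0)+O(s^3)=\big(pq^2-q^2\omega-p\omega^2\big)s^4+O(s^3),\\
\beta&=(h_1b_3+h_2b_2)(F_1)+O(s^3)=\big(p^2q-p^2\omega-q\omega^2\big)s^4+O(s^3).
\end{aligned}$$
Subtracting,
$$\alpha-\beta=(q-p)(\omega-p)(\omega-q)s^4+O(s^3).$$
Since $p\ne q$, both signs occur. ∎

## 6. Degree three

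Let $n=3$, so that $\nu=5$. By (1), $D_3$ depends only on the 4-jet. Every 4-jet with $c_2\ne0$ lies on a smooth conic. The Wronskian $A$ in (4) then has no zeros, since cubics cut out a complete linear system on a rational curve. So $D_3\ne0$ away from inflection points.

Also $D_2$ vanishes on conics: take for $F$ the product of the conic and its tangent line. By (1), it follows that
$$D_2=D_3\,\Theta/c_2^2\qquad\text{where }c_2\neq0. \tag{8}$$

Fix a smooth real cubic $Q=0$ with two components. Its oval has exactly six sextactic points. Its non-contractible component has three inflection points alternating with three sextactic points. All of these are simple [TU, Example C.2].

**Lemma 9.** Any compact arc of this cubic, other than a whole component, has arbitrarily $C^\infty$-small perturbations on which $W_3$ is nowhere zero and has a prescribed sign.

*Proof.* Complete $Q$ to a basis $F_1,\dots,F_9,Q$ of $V$. Given a function $\varphi$ on the arc, perturb the lifted arc so that $Q=\varepsilon\varphi+O(\varepsilon^2)$ along it. Then $W_3=\varepsilon L\varphi+O(\varepsilon^2)$, where $L\varphi$ is the Wronskian of $F_1,\dots,F_9,\varphi$. It suffices to solve $L\varphi>0$.

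By Bézout's theorem, the 9-jets of the $F_i$ are independent at every point. So $L\varphi>0$ is locally solvable everywhere. The leading coefficient of $L$ has finitely many zeros. Choose a local solution near each.

Move along the arc, solving $L\varphi=1$ between these neighbourhoods and keeping the 8-jet continuous. Just before the next zero, add a combination of the $F_i$ to its local solution so that the 8-jets match. The result is $C^8$ and piecewise smooth, with $L\varphi$ bounded below by a positive constant. Since $L$ is linear of order nine, a sufficiently fine mollification preserves positivity. ∎

**Lemma 10.** Let $f''$ have a simple zero at $0$. There is an arbitrarily $C^2$-small perturbation supported near $0$, with the same inflection points, after which $W>0$ on an interval around $0$ with good ends.

*Proof.* Each line through a point inside the oval of $Q=0$ meets the other component once, transversally. So every proper subarc of that component is a graph in some affine chart.

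Take such an arc with exactly one inflection point, extending beyond the two adjacent sextactic points. Write it as $y=\varphi(x)$, with the inflection point at $0$. After a reflection, $\varphi''$ has the same signs near $0$ as $f''$. By (8), $D_2$ changes sign at both sextactic points. So we can restrict to an interval $J\ni0$ with $D_2>0$ at both ends. Use Lemma 9 to make $W>0$ on $J$, and translate the inflection point back to $0$.

Replace $f''$ by $\delta\varphi''(x/\delta)$ on $\delta J$. On $2\delta J\setminus\delta J$, interpolate to $f''$ by a nonvanishing function of size $O(\delta)$. Apply (I) with $\ell=2$, using bump functions supported away from $0$. The perturbation is $C^2$-small. On $\delta J$ the new function is $\delta^3\varphi(x/\delta)$ plus a linear function, so each $D_r$ has the same sign as for $\varphi$. ∎

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** By the parity assumption, there is a smooth function $\sigma$ whose zeros are simple and are exactly the points of $X$, and which has the same periodicity or antiperiodicity as $W_n$. We make $W_n$ a positive multiple of $\sigma$.

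Cut the circle into finitely many arcs, each of which has a neighbourhood that is a graph in an affine chart. Include $X$ among the cut points. After a $C^\infty$-small perturbation, $D_2D_3\ne0$ at the cut points. We may also assume that Proposition 7 holds on each arc if $n\ge4$, and that the inflection points are simple and are not cut points if $n=3$. On each arc, orient $V$ so that the required sign of $W$ is positive.

At each cut point, use (J), (1) and (3) to make $D_1D_3>0$ and $W_n/\sigma>0$ nearby. At a point of $X$ this means setting $W=0$ and prescribing $W'$. That is possible because $W'=ND_1c_N+(\text{terms of lower order})$. The sign of $D_1D_3$ is intrinsic, so nearby points on both sides are good in their respective charts.

If $n\ge4$, apply Lemma 8 and (J) at each zero of $D_3$. By stability, no new zeros of $D_3$ appear. If $n=3$, apply Lemma 10 at each inflection point.

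The goal is now achieved on neighbourhoods of all these finitely many points. What remains is a finite union of closed intervals with good ends on which $D_3\ne0$. Apply Proposition 5 to each.

All the perturbations are arbitrarily $C^{N-6}$-small, except those of Lemma 10, which are arbitrarily $C^2$-small. ∎

**Proof of Theorem 1.** We first choose a curve $\gamma_3$ without 3-extactic points. For (c), it is given by Theorem 2.

For (a) and (b), start with the corresponding component of the cubic in §6. Choose a short closed arc $I$ containing no inflection or sextactic point. By (8), we can orient $V$ so that $D_2>0$ on $I$. Lemma 9 makes $W_3\ne0$ outside the interior of $I$. Since $W_3$ is periodic, we can choose its sign so that $W>0$ at both ends of $I$. Now apply Lemma 4 on $I$.

The total perturbation is $C^6$-small. So the curve stays simple, and the numbers of zeros of $c_2$ and $\Theta$ are unchanged, as is their simplicity.

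For $n=4,5,\dots$, use Theorem 2 to choose $\gamma_n$ close to $\gamma_{n-1}$ in $C^{N_n-6}$, so that $W_n$ has exactly $\epsilon_n$ zeros, all simple. The required properties of $\gamma_3$ are open in $C^9=C^{N_4-6}$. For $m\ge4$, the property obtained at stage $m$ is open in $C^{N_m}$, and
$$N_{m+1}-6=N_m+m-4\ge N_m .$$
So we can choose the perturbations to decrease so fast that, for each $m$, the sum of all those after stage $m$ preserves the property of stage $m$. Since $N_n\to\infty$, the sequence converges in $C^\infty$. Its limit is the required curve. ∎

## 8. Sharpness

**Lemma 11.** Suppose $D_2<0$ and $D_1\ne0$ along the graph of $f$. If smooth functions $f_j$ converge to $f$ in $C^{N-5}$ and satisfy $W\ge0$, then $W\ge0$ for $f$.

*Proof.* Work on a compact interval $I$, and put $\psi=(f_j-f)^{(\nu)}$. Then $\psi\to0$ uniformly. The formulas of §2 apply with $h_i=\psi^{(i)}/(\nu+i)!$ and with convergent coefficients; tildes refer to $f_j$. They give
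$$\tilde W=\tilde D_1h_4+\tilde D_2h_3^2+Ah_3+B,$$
where $A$ and $B$ are polynomials in $h_0,h_1,h_2$ of weights at most 3 and 6. The same expansion shows that $\tilde D_1$ has weight at most 2. So
$$\tilde D_1=-\tilde D_2h_2+O(1+h_1^2).$$
Since $\tilde D_2\to D_2<0$, completing the square in $h_3$ gives
$$\tilde D_1\psi''''\ge-CM^6,\qquad M:=1+|\psi'|+|\psi''|^{1/2}. \tag{9}$$
Here and below, $C$ denotes constants independent of $j$.

*We claim that $M$ is locally bounded, uniformly in $j$.* Suppose not. Let $x_j$ maximize $M(x)\operatorname{dist}(x,\partial I)$; along a subsequence the maxima tend to infinity. Put $\lambda=M(x_j)$ and $\Psi(t)=\psi(x_j+t/\lambda)$ for $|t|\le1$. Then $\lambda\to\infty$ and $|\Psi''|\le4$. Since $\Psi\to0$ uniformly, also $\Psi'\to0$ uniformly. Hence $|\Psi''(0)|\to1$.

Choose the sign in $v=\pm\Psi''$ so that $v(0)\to1$. By (9), $v''\ge-C$ wherever $v\ge1/4$. So $v\ge1/2$ on an interval of fixed length on one side of $0$. This contradicts $\Psi'\to0$ and proves the claim.

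On smaller intervals we now have $\psi'\to0$ and
$$\tilde D_1=D_1+|D_2|\,\psi''/(\nu+2)!+o(1).$$
Put $v=(\operatorname{sign}D_1)\psi''$. By (9), there is a fixed $\eta>0$ such that $v''\ge-C$ wherever $v>-2\eta$. The functions $\max(v,-\eta)$ are thus uniformly bounded and uniformly semiconvex, and hence locally equicontinuous. Since $\psi'\to0$, this forces $v\to0$ locally uniformly. Then $v''\ge-C$ gives $v'\to0$ locally uniformly.

So $h_0,\dots,h_3\to0$, and
$$0\le\tilde W=W+o(1)+(D_1+o(1))h_4 .$$
If $W<0$ somewhere, then $v''$ is bounded below by a positive constant on a fixed interval. This contradicts $v'\to0$. ∎

**Proof of Theorem 3.** Take an oval with $D_3\ne0$ at two points. By (J), (1) and (3), a $C^{N-6}$-small perturbation lets us prescribe nonzero values of $D_2$, $D_1$ and $W$ at both. Arrange that $WD_2>0$ at both points, and that $W_n$ has opposite signs at them.

Apply Lemma 11 near the point where $W_n<0$, with $V$ oriented so that $W$ has the sign of $W_n$. It shows that this oval is not a $C^{N-5}$-limit of curves with $W_n>0$. Reversing the orientation of $V$ and using the other point excludes curves with $W_n<0$. ∎
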